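# A short proof of the universal property of Mackey 2-motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balmer and Dell'Ambrogio proved that every Mackey 2-functor factors uniquely through a bicategory of spans of spans. We give a short proof of their theorem, for an arbitrary admissible pair and an arbitrary target 2-category, together with the rectification theorem on which it rests. Rectification follows from a parametrized form of the biproduct equations. The extension is defined by representability, which reduces its coherence to associativity of composition and three identities for transfers.

## 1. The theorem

Let $\mathbb G$ be an essentially small 2-category whose 2-cells are invertible. Let $\mathbb J$ be a class of 1-cells that contains the equivalences and is closed under composition and isomorphism. We assume the following, which hold for the admissible pairs of [BD, 5.1.1].

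- If $i$ and $ij$ are in $\mathbb J$, then so is $j$.
- Every $i\in\mathbb J$ is faithful, meaning that each functor $\mathbb G(W,i)$ is faithful.
- For $i\in\mathbb J$ and any $v$, the iso-comma square below exists, and $\rho\in\mathbb J$.

$$\begin{array}{ccc}P&\xrightarrow{\ \pi\ }&X\\ {\scriptstyle\rho}\downarrow&&\downarrow{\scriptstyle i}\\ Y'&\xrightarrow{\ v\ }&Y\end{array}\qquad\gamma\colon i\pi\Rightarrow v\rho\tag{1}$$

Thus a 1-cell into $P=X\times_YY'$ is a triple $(p,q,\theta\colon ip\Rightarrow vq)$, and a 2-cell is a compatible pair of 2-cells. A square (1) is *cartesian* if it is equivalent to the iso-comma square.

Let $\mathcal S$ be the bicategory of spans with right leg in $\mathbb J$. The bicategory $\widehat{\mathcal S}$ of *Mackey 2-motives* has the same 1-cells, and its 2-cells are spans of maps of spans. Both are constructed in §3, along with the embedding $h\colon\mathbb G^{op}\to\mathcal S\subset\widehat{\mathcal S}$.

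For a pseudofunctor $F\colon\mathbb G^{op}\to\mathcal C$, write $u^*=F(u)$. Consider three conditions.

**(a)** For $i\in\mathbb J$, the 1-cell $i^*$ has adjoints $i_!\dashv i^*\dashv i_*$, and $i_!\cong i_*$.

**(b)** For every cartesian square (1), the mates $\gamma_!\colon\rho_!\pi^*\to v^*i_!$ and $(\gamma^{-1})_*\colon v^*i_*\to\rho_*\pi^*$ are invertible.

**(c)** The adjunctions can be chosen with $i_!=i_*$ so that these two mates are always mutually inverse.

**Theorem A** ([BD, 6.1.13 and §6.3]). *Let $\mathcal C$ be any 2-category.*

1. *A pseudofunctor $F\colon\mathbb G^{op}\to\mathcal C$ equals $\widehat Fh$ for some pseudofunctor $\widehat F\colon\widehat{\mathcal S}\to\mathcal C$ if and only if it satisfies (a), (b) and (c).*
2. *For pseudofunctors $E,E'\colon\widehat{\mathcal S}\to\mathcal C$, restriction is an isomorphism from the category of pseudonatural transformations $E\to E'$ and modifications onto the full subcategory of those $t\colon Eh\to E'h$ whose mates $i_!t\to t\,i_!$ are invertible.*

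*In particular, $\widehat F$ is unique up to a unique isomorphism restricting to the identity of $F$.*

The *finite setting* is that of [BD, 2.3.1]. Here $\mathbb G$ is a 2-full sub-2-category of finite groupoids, closed under finite coproducts and under iso-commas along faithful functors. It contains every faithful functor whose target it contains, and $\mathbb J$ consists of its faithful functors.

Let $\mathsf{ADD}$ be the 2-category of additive categories. A *Mackey 2-functor* is a pseudofunctor $\mathbb G^{op}\to\mathsf{ADD}$ that sends finite coproducts to products and satisfies (a) and (b). Morphisms of Mackey 2-functors are the transformations in Theorem A(2). In [BD] Mackey 2-functors are strict. This makes no difference, because every pseudofunctor from $\mathbb G^{op}$ to categories is equivalent to a strict one [P].

**Theorem B** ([BD, 3.4.3 and 6.3.6]). *In the finite setting, every Mackey 2-functor has an essentially unique rectification, and in particular satisfies (c). Restriction along $h$ is a biequivalence from finite-product-preserving pseudofunctors $\widehat{\mathcal S}\to\mathsf{ADD}$ to Mackey 2-functors.*

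The properties that make up a rectification are listed and proved in §2.4.

### Previous proofs, and what is new

The proof in [BD] occupies Chapters 3 and 5 and §§6.1 and 6.3. It proves a one-sided universal property of $\mathcal S$ by string-diagram computations, dualizes it, and glues the two extensions. The one-sided property goes back to Hermida [H] and Dawson–Paré–Pronk [DPP]. Walker [W] simplified it for ordinary categories using oplax functors, and Macpherson [M] proved it for $\infty$-categories.

Cnossen, Lenz and Linskens [CLL] proved a two-sided universal property for $(\infty,2)$-categories without the faithfulness assumption. Carmeli, Kapon and Nissan [CKN] proved a further universal property of iterated spans. Both proofs construct an abstract universal object, establish a recognition principle, and identify certain free parametrized categories. These theorems go beyond [BD], and we do not reprove them.

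What is new here is the proof of Theorems A and B. It uses only the Yoneda lemma, the mate correspondence [KS], and the usual coherence conventions. It uses no result of [BD] and no previously known universal property of spans. There are three simplifications.

- The compatibilities in the rectification theorem follow from one lemma on "orthonormal pairs" (Lemma 2), whose proof involves no mate calculations.
- $\widehat F$ is defined on all of $\widehat{\mathcal S}$ at once, and each coherence axiom takes one line (§4).
- The same formulas give the converse, uniqueness, transformations and modifications (§5).

Section 2 also supplies a normalization that condition (c) alone does not provide; see §6.

Several ingredients are borrowed. The counit $\nu$ and the transfers are the norm and integration maps of Hopkins–Lurie [HL], and the idea of inducting on diagonals is theirs. For the transfer identities see also [CSY]. The induction in the second case of Proposition 3 adapts [BD, §3.4]. That Hom groups in a Mackey 2-functor form Mackey functors is shown in [BD2, §3], and formula (3) is a version of the biset description in [BD2, §4]. Elements of the sets $H_S$ below are analogues of the cohomological correspondences of SGA 5.

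### Conventions

We suppress associators, the constraints of $F$, and evident whiskerings. A 2-cell of $\mathbb G$ and its image under $F$ have the same name.

An *object over $X$* is a 1-cell $x\colon V\to FX$ of $\mathcal C$, and morphisms between such objects are 2-cells. The domain $V$ is arbitrary, but fixed within each formula. "Natural" always includes compatibility with precomposition in $V$. A natural family of morphisms therefore comes from a 2-cell, namely its value at $x=1_{FX}$.

A morphism $\eta\colon x\to i^*y$ is *left universal* if $g\mapsto i^*g\circ\eta$ is a bijection $\operatorname{Hom}(y,y')\to\operatorname{Hom}(x,i^*y')$ for all $y'$. *Right universal* morphisms $\nu\colon i^*y\to x$ are defined dually. A 2-cell is a unit or counit of an adjunction exactly when all its components are universal in the corresponding sense.

The *base changes* of $\eta$ and $\nu$ along (1) are
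$$\eta'=\gamma\circ\pi^*\eta\colon\pi^*x\to\rho^*v^*y,\qquad\nu'=\pi^*\nu\circ\gamma^{-1}\colon\rho^*v^*y\to\pi^*x.$$
The mates in (b) are the adjuncts of the base changes of the unit and counit. So (b) says that base change along cartesian squares preserves left and right universal morphisms.

## 2. Biproducts and transfers

Throughout this section $F$ satisfies (a) and (b).

### 2.1. Supports

Call $m\in\mathbb J$ an *embedding* if each $\mathbb G(W,m)$ is fully faithful, or equivalently if its diagonal is an equivalence. Embeddings are stable under composition and base change.

For any $i\colon X\to Y$ in $\mathbb J$, let $p_1,p_2\colon X\times_YX\to X$ be the projections. The diagonal $\Delta_i$ is an embedding. It lies in $\mathbb J$ because $p_2\Delta_i=1$. A 2-cell $\Delta_ia\Rightarrow\Delta_ib$ is a pair $\alpha,\beta\colon a\Rightarrow b$ with $i\alpha=i\beta$, and faithfulness forces $\alpha=\beta$.

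Let $m$ be an embedding. Apply (b) to the square with $i=v=m$ and $\pi=\rho=1$. This shows that the unit $1\to m^*m_!$ and the counit $m^*m_*\to1$ are invertible.

Say that an object $z$ is *supported on $m$* if $z\cong m_!x$ for some $x$. By (a), we then also have $z\cong m_*x$. Hence $m^*$ gives bijections
$$\operatorname{Hom}(z,y)\cong\operatorname{Hom}(m^*z,m^*y),\qquad\operatorname{Hom}(y,z)\cong\operatorname{Hom}(m^*y,m^*z).\tag{2}$$
A morphism is *supported on $m$* if it factors through such an object. By (b), if $g$ is supported on $m$, then $v^*g$ is supported on the base change of $m$ along $v$.

**Lemma 1.** *Every $c\colon m^*y\to m^*y'$ equals $m^*g$ for a unique $g$ supported on $m$. If $c$ is supported on an embedding $m'$, then $g$ is supported on $mm'$.*

*Proof.* Factor $c$ through any object $x\cong m^*m_!x$, and lift both factors by (2). This gives a lift $g$ that factors through $m_!x$. For the second assertion, take $x$ of the form $m'_!x'$.

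For uniqueness, let $\varepsilon\colon m_!m^*y'\to y'$ be the counit. Then $m^*\varepsilon$ is invertible. Every morphism $m_!x\to y'$ factors through $\varepsilon$, so any supported lift has the form $\varepsilon\circ g'$. By (2), $g'$ is determined by $m^*g'=(m^*\varepsilon)^{-1}\circ c$. ∎

### 2.2. Orthonormal pairs

Let $i\in\mathbb J$. The *matrix* of a pair $x\xrightarrow{\eta}i^*y\xrightarrow{\nu}x$ is the morphism
$$M(\eta,\nu)=p_2^*\nu\circ\gamma\circ p_1^*\eta\colon\ p_1^*x\to p_2^*x$$
over $X\times_YX$. Its restriction along $\Delta_i$ is $\nu\circ\eta$.

By Lemma 1 there is a unique $\delta_x\colon p_1^*x\to p_2^*x$ that is supported on $\Delta_i$ and restricts to $1_x$. By uniqueness, it is natural in $x$.

Call $(\eta,\nu)$ *orthonormal* if its matrix is $\delta_x$. Call it a *biproduct* of $x$ along $i$ if moreover $\eta$ is left universal and $\nu$ is right universal. This generalizes the equations $\mathrm{pr}_b\circ\mathrm{in}_a=\delta_{ab}$ for a direct sum.

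**Lemma 2.** *Orthonormal pairs are stable under base change along cartesian squares and under composition. Hence so are biproducts.*

*Proof.* A square (1) induces a 1-cell
$$w\colon P\times_{Y'}P\to X\times_YX,\qquad(a,b,\theta)\mapsto(\pi a,\ \pi b,\ \gamma_b^{-1}\circ v\theta\circ\gamma_a),$$
and $M(\eta',\nu')=w^*M(\eta,\nu)$. By the universal property of $P$, lifts of $\theta$ to $a\Rightarrow b$ correspond bijectively to lifts of $\gamma_b^{-1}\circ v\theta\circ\gamma_a$ to $\pi a\Rightarrow\pi b$. So $\Delta_\rho$ is the base change of $\Delta_i$ along $w$, and $M(\eta',\nu')$ is supported on it. Also $\nu'\circ\eta'=1$.

For composition, let $j\colon K\to X$ be in $\mathbb J$. Take orthonormal pairs $x\rightleftarrows j^*y$ and $y\rightleftarrows i^*z$. The composite pair $(j^*\eta_i\circ\eta_j,\ \nu_j\circ j^*\nu_i)$ has matrix
$$p_2^*\nu_j\circ(j\times j)^*\delta_y\circ p_1^*\eta_j$$
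over $K\times_YK$. This is supported on the base change of $\Delta_i$, which is $m\colon K\times_XK\to K\times_YK$. Its restriction along $m$ is $M(\eta_j,\nu_j)$, which is supported on $\Delta_j$ and restricts to $1_x$ there. Lemma 1 and the equality $m\Delta_j=\Delta_{ij}$ finish the proof. ∎

Fix left adjoints $i_!$, with units $\eta$ and counits $\varepsilon$. By (b), the morphism $\gamma\circ p_1^*\eta\colon p_1^*x\to p_2^*(i^*i_!x)$ is left universal. So there is a unique
$$\nu_x\colon i^*i_!x\to x$$
for which $(\eta_x,\nu_x)$ is orthonormal, and it is natural in $x$. Every orthonormal pair on $x$ whose first member is left universal is uniquely isomorphic to this standard pair.

Call $i$ *ambidextrous* if every $x$ has a biproduct along $i$. Equivalently, $\nu$ is the counit of an adjunction $i^*\dashv i_!$.

### 2.3. Existence of biproducts

**Proposition 3.** *Every $i\in\mathbb J$ is ambidextrous if either (c) holds or $F$ is a Mackey 2-functor in the finite setting.*

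*Proof when (c) holds.* Use the adjunctions given by (c), with $i_!=i_*$, and write $\nu^\circ$ for the given right counit.

By the proof of Lemma 1, $\delta_x$ factors as $p_1^*x\xrightarrow{e}z\xrightarrow{n}p_2^*x$, where $z=(\Delta_i)_!x$ and both $\Delta_i^*e$ and $\Delta_i^*n$ are invertible. By (2), $e$ is right universal for $p_1$ and $n$ is left universal for $p_2$. In particular the adjunct $\bar n\colon p_{2!}z\to x$ is invertible.

By definition, $\nu_x\circ\gamma_!=\bar n\circ p_{2!}e$. So (c) gives
$$\bar n^{-1}\circ\nu_x=p_{2*}e\circ(\gamma^{-1})_*.$$
For $f\colon y\to i_*x$, the adjunct of $\bar n^{-1}\circ\nu_x\circ i^*f$ under $p_2^*\dashv p_{2*}$ is therefore
$$e\circ p_1^*(\nu^\circ\circ i^*f)\circ\gamma^{-1}\colon\ p_2^*i^*y\to z.$$
This depends bijectively on $f$, because $\nu^\circ$ and $e$ are right universal. Hence $\nu_x$ is right universal.

*Proof for a Mackey 2-functor.* An embedding $m$ is now equivalent to the inclusion of a union of components, and $m_!$ is extension by zero. So a morphism is supported on $m$ exactly when it vanishes on the complement.

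Suppose $X=X_1\sqcup X_2$ and both restrictions of $i\colon X\to Y$ are ambidextrous. Then so is $i$: the direct sum of two biproducts is universal on both sides and has block-diagonal matrix. Identities and maps from $\varnothing$ are clearly ambidextrous.

Now induct on the *degree* of $i$, defined as the largest number of components of a homotopy fibre. Degree zero means $X=\varnothing$. Otherwise write $X\times_YX\simeq X\sqcup C$, where the first summand is the diagonal. The projection $p_2$ is the identity on this summand, and on $C$ it has smaller degree than $i$. So $p_2$ is ambidextrous.

Let $\nu^\circ\colon i^*i_*x\to x$ be the counit, and define $\theta\colon i_!x\to i_*x$ by $\nu^\circ\circ i^*\theta=\nu_x$. Take base changes along $i$. That of $\nu^\circ$ is right universal by (b). That of $(\eta_x,\nu_x)$ is orthonormal with left universal first member, so it is a biproduct because $p_2$ is ambidextrous. The morphism $i^*\theta$ compares these two right universal morphisms, so it is invertible.

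By (a), there is some right universal $\sigma\colon i^*i_!x\to x$. Define $\psi\colon i_*x\to i_!x$ by $\sigma\circ i^*\psi=\sigma\circ(i^*\theta)^{-1}$. Universality of $\sigma$ gives $\psi\circ\theta=1$. Then $i^*\psi=(i^*\theta)^{-1}$, and universality of $\nu^\circ$ gives $\theta\circ\psi=1$. So $\theta$ is invertible and $\nu_x$ is right universal. ∎

### 2.4. Rectification

Let $F$ be a Mackey 2-functor in the finite setting. Put $i_*=i_!$, with counit $\nu$. We check the six properties that define a rectification in [BD, 3.4.3].

- **(Mack 9), (Mack 10).** The composite $\nu\circ\eta$ is the identity, and the matrix vanishes off the diagonal. This is orthonormality. It determines $\nu$ from $\eta$, which gives uniqueness of the rectification up to unique isomorphism.
- **(Mack 7), which is (c).** The base change $(\eta',\nu')$ of the standard pair for $i$ is orthonormal, and $\eta'=\rho^*\gamma_!\circ\eta_\rho$. Hence $(\eta_\rho,\ \nu'\circ\rho^*\gamma_!)$ is orthonormal, so $\nu'\circ\rho^*\gamma_!=\nu_\rho$. This says $(\gamma^{-1})_*\circ\gamma_!=1$. The same identity holds for the "partial Mackey squares" of [BD], since Lemma 2 used only that $P\to X\times_YY'$ is an embedding.
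- **(Mack 8).** Left and right adjoints give the same pseudofunctor. By Lemma 2, the isomorphism $i_!j_!\cong(ij)_!$ that matches left units also matches right counits. For 2-cells, use (Mack 7) with $\pi=1$ and $v=1$.
- **(Mack 5).** The adjunctions for a disjoint union are direct sums, as in the proof of Proposition 3.
- **(Mack 6).** If $i^*$ is an equivalence, then $\eta$ is invertible and $\nu=\eta^{-1}$, so the right unit is $\varepsilon^{-1}$. For identities, choose the identity adjunction.

### 2.5. Transfers

Suppose every $i\in\mathbb J$ is ambidextrous, and let $\mu\colon1\to i_!i^*$ be the unit corresponding to $\nu$. For $c\colon i^*y\to i^*y'$, put
$$\operatorname{tr}_i(c)=\varepsilon\circ i_!c\circ\mu\colon\ y\to y'.$$
The following hold, the last for every cartesian square (1).

**(T1)** $\operatorname{tr}_i(i^*g\circ c\circ i^*f)=g\circ\operatorname{tr}_i(c)\circ f$.

**(T2)** $\operatorname{tr}_1=\mathrm{id}$ and $\operatorname{tr}_{ij}=\operatorname{tr}_i\operatorname{tr}_j$.

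**(T3)** $v^*\operatorname{tr}_i(c)=\operatorname{tr}_\rho(\gamma\circ\pi^*c\circ\gamma^{-1})$.

Indeed, (T1) is naturality. For the others, factor $c$ in any way as $i^*y\to x\to i^*y'$, and choose any biproduct $x\rightleftarrows i^*b$. Then $\operatorname{tr}_i(c)$ is the composite $y\to b\to y'$ of the two adjuncts. Adjuncts for a composite biproduct are iterated adjuncts, and adjuncts commute with base change. So (T2) and (T3) follow from Lemma 2.

## 3. Spans and their points

Consider all pairs $(a,b)=(X\xleftarrow{a}W\xrightarrow{b}Y)$. A *map* $(a,b)\to(u,i)$ is an isomorphism class of triples
$$(p,\ \alpha\colon a\Rightarrow up,\ \beta\colon ip\Rightarrow b).$$
An isomorphism of triples is a 2-cell between the *apex maps* $p$ that is compatible with $\alpha$ and $\beta$. Every map is an isomorphism $(1,\alpha,\beta)$ followed by a *strict* map $(p,1,1)$.

A *span* is a pair $S=(u,i)$ with $i\in\mathbb J$. Spans form a full subcategory $\mathcal S(X,Y)$, and apex maps between spans lie in $\mathbb J$.

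Write $S(a,b)$ for the set of maps from an arbitrary pair $(a,b)$ to the span $S$, and call these maps *points* of $S$. Since $i$ is faithful, the groupoid of triples is equivalent to the set $S(a,b)$. The 2-cells of $\mathbb G$ act on points at both ends, and a 1-cell $w\colon W'\to W$ takes $s\in S(a,b)$ to $sw\in S(aw,bw)$. By Yoneda, maps of spans may be defined and compared on points.

For spans $S=(u,i)$ and $T=(v,j)$, put $TS=(u\pi,j\rho)$, using the iso-comma square of $i$ and $v$. Points $s=(p,\alpha,\beta)\in S(a,b)$ and $s'=(q,\alpha',\beta')\in T(b,c)$ give a point
$$s'\cdot s=\big((p,q,\alpha'\circ\beta),\ \alpha,\ \beta'\big)\in TS(a,c).$$
By the universal property of the iso-comma, every point of $TS$ arises in this way, uniquely up to transport along a 2-cell $b\Rightarrow b'$. That is,
$$TS(a,c)=\coprod_{[b]}\big(T(b,c)\times S(a,b)\big)\big/\operatorname{Aut}(b).\tag{3}$$
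The action of $\operatorname{Aut}(b)$ on $T(b,c)$ is free, because an automorphism of $q$ compatible with $\beta'$ is trivial by faithfulness of $j$.

The horizontal composite of maps $g$ and $f$ is $s'\cdot s\mapsto g(s')\cdot f(s)$. The associator rebrackets $s''\cdot s'\cdot s$, and the unitors delete identity points. The bicategory axioms hold on points. This is the usual bicategory $\mathcal S$.

Put $h(u)=(u,1)$, and $k(i)=(1,i)$ for $i\in\mathbb J$. The set $h(u)(a,w)$ consists of the 2-cells $a\Rightarrow uw$. So (3) gives, for every span $x$,
$$(h(u)x)(r,w)=x(r,uw).\tag{4}$$
Taking $x=h(u')$ gives the constraints that make $h$ a pseudofunctor.

**Lemma 4.** *The category $\mathcal S(X,Y)$ has pullbacks, given by cartesian squares of apex maps. Horizontal composition preserves them.*

*Proof.* Given strict maps $S_1\to S\leftarrow S_2$, form the iso-comma of their apex maps, and give it legs through $S_1$. Its groupoid of triples over $(a,b)$ is the homotopy pullback of the corresponding groupoids for $S_1,S,S_2$. These are equivalent to sets, so we obtain a pullback on points. The second assertion follows from (3), because passing to orbits preserves pullbacks of sets with free actions. ∎

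A 2-cell $S\to S'$ of $\widehat{\mathcal S}$ is an isomorphism class of diagrams $S\xleftarrow{f}R\xrightarrow{g}S'$ in $\mathcal S$. We write it as $g\circ f^t$. Vertical composition is by pullback. By Lemma 4, horizontal composition extends leg by leg. The associators and unitors remain natural because they are invertible.

*Transposition* $\omega\mapsto\omega^t$ swaps the two legs of a 2-cell. It reverses vertical composition, preserves horizontal composition, and inverts the isomorphisms of $\mathcal S$.

## 4. Construction of the extension

For any pseudofunctor $F$ and any pair $(a,b)$, put
$$H_{(a,b)}(x,y)=\operatorname{Hom}(a^*x,b^*y).$$
An element $c\in H_S(x,y)$ restricts along a point $s=(p,\alpha,\beta)$ to $c|_s=\beta\circ p^*c\circ\alpha$. This is well defined and functorial. Define a pairing
$$H_T(y,z)\times H_S(x,y)\to H_{TS}(x,z),\qquad d\odot c=\rho^*d\circ\gamma\circ\pi^*c.$$
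It is natural in $x$ and $z$, and it satisfies $(d\circ v^*g)\odot c=d\odot(i^*g\circ c)$. On points it is ordinary composition:
$$(d\odot c)|_{s'\cdot s}=d|_{s'}\circ c|_s.\tag{5}$$
Consequently it commutes with restriction along maps of spans. For the same reason, it is associative and unital with respect to the associators and unitors of $\mathcal S$.

Now assume (a), (b) and (c). By Proposition 3, we have transfers.

**Lemma 5.** *Restriction extends to a contravariant action $\omega^*$ of the 2-cells of $\widehat{\mathcal S}$ on the sets $H_S(x,y)$, natural in $x$ and $y$. For horizontal composites,*
$$(\omega'\omega)^*(d\odot c)=\omega'^*d\odot\omega^*c.$$

*Proof.* For a map of spans $f=(p,\alpha,\beta)$, put $\operatorname{tr}_f(c)=\operatorname{tr}_p(\beta^{-1}\circ c\circ\alpha^{-1})$. This is independent of the representative, by (T3) with $\pi=1$ and $v=1$. It is natural, and functorial in $f$, by (T1) and (T2). Define
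$$(g\circ f^t)^*c=\operatorname{tr}_f(c|_g).$$
Functoriality requires restriction and transfer to commute around a pullback square. We may assume the two given maps are strict, and then this is (T3), by Lemma 4.

For the last assertion we may treat one variable at a time. Maps of spans were handled by (5), so it suffices to treat transposes of strict maps. Let $f\colon S'\to S$ be strict, with apex map $p$. Then $Tf$ is strict, and its apex map $\tilde p$ fits in a cartesian square $\pi\tilde p=p\pi'$. By (T1) and (T3),
$$\operatorname{tr}_{Tf}(d\odot c)=\operatorname{tr}_{\tilde p}\big(\tilde p^*(\rho^*d\circ\gamma)\circ\pi'^*c\big)=\rho^*d\circ\gamma\circ\pi^*\operatorname{tr}_p(c)=d\odot\operatorname{tr}_f(c).$$
The other variable is symmetric, with $\rho$ in place of $\pi$. ∎

**Proof of existence in Theorem A(1).** Choose $1_!=1$. For $S=(u,i)$, put
$$\widehat FX=FX,\qquad\widehat FS=i_!u^*,\qquad\tau_S=\eta u^*\in H_S(1,\widehat FS).$$
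The *name* of a morphism $g\colon(\widehat FS)x\to y$ is its adjunct
$$[g]=i^*g\circ\tau_Sx\in H_S(x,y).$$
Taking names is a bijection. For $\omega\colon S\to S'$, define $\widehat F\omega$ by its name, and likewise define $\varphi\colon\widehat F(TS)\to\widehat FT\,\widehat FS$:
$$[\widehat F\omega]=\omega^*\tau_{S'},\qquad[\varphi]=(\tau_T\widehat FS)\odot\tau_S.$$
By naturality, for all $g$ and $g'$ of the appropriate types,
$$[g\circ\widehat F\omega]=\omega^*[g],\qquad[g'\circ(\widehat FT)g\circ\varphi]=[g']\odot[g].\tag{6}$$
We check the pseudofunctor axioms by comparing names.

- *Functoriality on 2-cells.* Both $\widehat F(\omega'\circ\omega)$ and $\widehat F\omega'\circ\widehat F\omega$ have name $\omega^*\omega'^*\tau$. Identities are preserved.
- *Naturality of $\varphi$.* The two sides have names $(\omega'\omega)^*(\tau\odot\tau)$ and $\omega'^*\tau\odot\omega^*\tau$. These agree by Lemma 5.
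- *Associativity.* The two sides have names $(\tau\odot\tau)\odot\tau$ and the restriction of $\tau\odot(\tau\odot\tau)$ along the associator. These agree by (5).
- *Units.* Use the unit constraint of $F$, whose name is the identity. The axioms say that $1\odot\tau$ and $\tau\odot1$ correspond to $\tau$ under the unitors. This again follows from (5).
- *Invertibility of $\varphi$.* On names, precomposition with $\varphi$ is $d\mapsto\rho^*d\circ\gamma\circ\pi^*\tau_S$. This is bijective by (b), so $\varphi$ is invertible by Yoneda.

Finally, $\widehat Fh(u)=u^*$, and $\tau_{h(u)}$ is the identity. Restriction along $h(\alpha)$ is precomposition with $\alpha$, so $\widehat Fh(\alpha)=F\alpha$. By (5), the restriction of $\tau\odot\tau$ along $h(uv)\cong h(v)h(u)$ is the suppressed constraint of $F$. Thus $\widehat Fh=F$. ∎

## 5. The converse and uniqueness

The sets $H_S$, restriction and the pairing also make sense when the target is a bicategory. We first show that every pseudofunctor on $\mathcal S$ obeys (6).

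**Lemma 6.** *There are maps $\tau_S\colon h(u)\to h(i)S$ in $\mathcal S$, with $\tau_{h(u)}$ the identity, that have the following properties. Let $E$ be any pseudofunctor from $\mathcal S$ to a bicategory, and put $F=Eh$.*

1. *The images $\tau_S\colon u^*\to i^*ES$ are left universal.*
2. *The resulting names satisfy (6) for $E$, its constraints $\varphi$, and all 2-cells of $\mathcal S$.*
3. *$Ek(i)$ is left adjoint to $i^*$, and the mates $\gamma_!$ of cartesian squares are invertible.*

*Proof.* First let $E$ be the identity, so that objects over $X$ are spans into $X$. Given $g\colon Sx\to y$ and $s\in S(a,b)$, use (4) to define $g_s\colon h(a)x\to h(b)y$ on points:
$$x(r,aw)\to y(r,bw),\qquad\xi\mapsto g(sw\cdot\xi).$$
Let $[g]$ be $g_s$ for the identity point $s\in S(u,i)$. The formula shows that $[g]|_s=g_s$ for every $s$. It also shows that $[g]$ is natural in $x$ and $y$, so $[g]=h(i)g\circ\tau_Sx$ with $\tau_S=[1_S]$. For $S=h(u)$ this is the identity.

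For a map of spans $f$, both $[g\circ f]$ and $[g]|_f$ equal $g_f$. This is the first equation of (6). The two sides of the second equation, restricted to $s'\cdot s$, both send $\xi$ to $g'(s'w\cdot g(sw\cdot\xi))$.

The spans $h(u)x$ and $Sx$ have the same apex: if the first is $(r,w)$, then the second is $(r,iw)$. The map $g\mapsto[g]$ is therefore the bijection given by (4):
$$\operatorname{Hom}(Sx,y)=y(r,iw)=(h(i)y)(r,w)=\operatorname{Hom}(h(u)x,h(i)y).$$
For $S=k(i)$, this says that $\tau_S$ is the unit of an adjunction $k(i)\dashv h(i)$. For general $S$, it says that the adjunct $k(i)h(u)\to S$ of $\tau_S$ is invertible.

Every pseudofunctor $E$ preserves these two statements. It also preserves the equations (6) in which $g$ and $g'$ are identities, and these imply the general equations by naturality.

Finally, take $S=k(i)$, $T=h(v)$ and $g=1$ in (6). Since $\varphi$ is invertible, the map $d\mapsto\rho^*d\circ\gamma\circ\pi^*\eta$ is bijective. So $\gamma_!$ is invertible for iso-comma squares, and hence for the squares equivalent to them. ∎

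**Proof of the converse in Theorem A(1).** Let $\eta_i$ and $\varepsilon_i$ be the unit and counit of $k(i)\dashv h(i)$ in $\mathcal S$. Transposing the triangle identities gives an adjunction $h(i)\dashv k(i)$ in $\widehat{\mathcal S}$, with unit $\varepsilon_i^t$ and counit $\eta_i^t$. Transposing the definition of $\gamma_!$, which is invertible in $\mathcal S$ by Lemma 6, gives
$$(\gamma^{-1})_*=(\gamma_!)^t=(\gamma_!)^{-1}.$$
So $h\colon\mathbb G^{op}\to\widehat{\mathcal S}$ satisfies (a), (b) and (c). Therefore so does every $\widehat Fh$. ∎

**Proof of Theorem A(2).** Let $t\colon Eh\to E'h$ be pseudonatural, with components $t_u\colon u^*t\to t\,u^*$. It induces maps
$$H_{(a,b)}(x,y)\to H'_{(a,b)}(tx,ty),\qquad t(c)=t_b^{-1}\circ tc\circ t_a.$$
By pseudonaturality, these commute with restriction and with the pairing.

*Step 1: extension to $\mathcal S$.* An extension has components $t_S\colon(E'S)\,t\to t\,(ES)$. Naturality with respect to the 2-cell $\tau_S\colon h(u)\to h(i)S$ forces
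$$[t_S]=t(\tau_S).$$
This proves uniqueness, and we take it as the definition of $t_S$. Then $t_{h(u)}=t_u$, which gives the unit axiom. Also $[tg\circ t_S]=t([g])$ for all $g$.

By Lemma 6, naturality for a map $f$ and compatibility with composition become the following equalities of names:
$$t(\tau|_f)=t(\tau)|_f,\qquad t(\tau\odot\tau)=t(\tau)\odot t(\tau).$$
Both hold. The component $t_{k(i)}$ is the mate $i_!t\to t\,i_!$. Since $S\cong k(i)h(u)$, all the $t_S$ are invertible exactly when these mates are. Assume from now on that they are.

*Step 2: naturality for transposes.* Let $N$ be the class of 2-cells of $\widehat{\mathcal S}$ with respect to which $t$ is natural. It contains those of $\mathcal S$, and it is closed under vertical composition and whiskering.

For any adjunction $\ell\dashv r$ in $\widehat{\mathcal S}$, the unit lies in $N$ if and only if the counit does. Indeed, each condition says that $t_\ell$ and $t_r^{-1}$ are mates.

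Call $p\in\mathbb J$ *good* if $\varepsilon_p^t\in N$. Consider a strict map $(up,ip)\to(u,i)=S$. Identify its source with $k(i)k(p)h(p)h(u)$ and its target with $k(i)h(u)$. The map becomes $k(i)\,\varepsilon_p\,h(u)$, because both have name $h(p)\tau_S$, by (6) and a triangle identity. Hence $f^t\in N$ whenever the apex map of $f$ is good.

If $p$ is an equivalence, then $\varepsilon_p$ is invertible in $\mathcal S$, so $p$ is good. In general, the apex map of $\eta_p\colon1\to h(p)k(p)$ is $\Delta_p$. So if $\Delta_p$ is good, the counit $\eta_p^t$ lies in $N$. Then the unit $\varepsilon_p^t$ does too, and $p$ is good.

The diagonal of $\Delta_p$ is an equivalence, so two applications show that every $p$ is good. Thus $N$ contains every 2-cell.

*Step 3: modifications.* A modification $m\colon t\to t'$ has the same components before and after restriction. On names, its axiom at $S=(u,i)$ reads
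$$i^*m\circ t(\tau_S)=t'(\tau_S)\circ u^*m.$$
This follows from its axioms at $u$ and $i$. ∎

**Proof of Theorem B.** Rectification was proved in §2.4.

A span into $Y_1\sqcup Y_2$ is the disjoint union of its parts over $Y_1$ and $Y_2$, and the same holds for maps and spans of spans. Similarly, $\widehat{\mathcal S}(X,\varnothing)$ is the terminal category. So $h$ sends finite coproducts to products in $\widehat{\mathcal S}$.

Hence $E$ preserves finite products exactly when $Eh$ sends finite coproducts to products. By Theorem A(1) and rectification, restriction lands in Mackey 2-functors and reaches all of them. By Theorem A(2), it is an isomorphism on Hom categories. ∎

## 6. The choice of adjunctions

The extension of §4 sends the two adjunctions between $k(i)$ and $h(i)$ to $(\eta,\varepsilon)$ and $(\mu,\nu)$. Indeed, by (5) and (6), it sends the maps $\tau_S$ of Lemma 6 to the chosen elements $\eta u^*$. It sends $\varepsilon_i^t$ to $\operatorname{tr}_i(\eta i^*)=\mu$.

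Suppose the adjunctions given in (c) are also compatible with identities and composition, as those of a rectified Mackey 2-functor are. Then the argument of §2.5 gives (T1)–(T3) for their own transfers. Section 4 applies to them directly, and $\widehat F$ realizes exactly the given units and counits.

Condition (c) alone does not imply this compatibility, although the last step of [BD, Lemma 6.1.14] deduces it from (c). Here is an example. Let $\mathbb G$ be finite sets, let $\mathbb J$ be all maps, and let $F(X)=\mathrm{Vect}_{\mathbb Q}^X$ with its usual adjunctions. Over each fibre with exactly two elements, multiply the right unit by $2$ and the right counit by $1/2$.

Base change preserves fibres, so (c) still holds, and nothing changes for bijections. But now $\nu\circ\eta=1/2$ for the map $\{1,2\}\to\{*\}$. In $\widehat{\mathcal S}$ we have $\eta_i^t\circ\eta_i=1$, by Lemma 4 and the fact that $\Delta_i$ is an embedding. So no extension realizes these particular adjunctions.

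Existence and uniqueness are unaffected. Proposition 3 replaces any choice satisfying (c) by the orthonormal one, so Theorem A holds under the original hypotheses.
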